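\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}

\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\one{\mathbf{1}}
\newcommand\capa{\mathrm{cap}}

\title{Balancing Weighted and Vector-Valued Tasks\\ on Arbitrary Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In iterative load balancing, matched neighbors in a network repeatedly even out their loads. When the load consists of identical tokens, this is known to reach constant imbalance within the classical spectral time bound for divisible load. For indivisible tasks of different sizes, the known bounds at that time grow with the degree or with the number of nodes.

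We remove this dependence on the network. For tasks of weight at most $w$, a memoryless local rule brings every node within $(1+\epsilon)w$ of the average load, for any fixed $\epsilon>0$, on every sufficiently large network and within the same time bound. The leading constant $1$ is optimal, and the result extends to machines with different speeds. We also treat tasks whose sizes are vectors in $\R^d$ of norm at most $w$. There we obtain imbalance $O(\sqrt d\,w)$ in the $\ell_2$ norm, which is optimal, and $O(\sqrt{d\log(2d)}\,w)$ in the $\ell_\infty$ norm. All of these bounds come from one framework, which rests on a lower bound for the capacity of space-time paths in a mixing schedule.
\end{abstract}

\section{Introduction}

Let $V$ be a set of $n\ge2$ nodes, each holding some indivisible tasks. Every task has a size, which is a positive number or a vector in $\R^d$, and the load of a node is the sum of the sizes of its tasks. We write $\mu$ for the average load, and call the largest distance between a load and $\mu$ the \emph{imbalance}.

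Tasks move according to a \emph{schedule}, that is, a sequence of partitions of $V$ into blocks. In round $t$, the nodes in each block of the $t$-th partition may redistribute their tasks among themselves. The main case is the \emph{matching model}, where every block is either an edge of an underlying network or a single node. The schedule is chosen independently of the random choices of the nodes, and the nodes do not know its future.

The benchmark is the \emph{divisible process}, which starts from the same loads and replaces them in every round by their block averages. Let $M_t$ be the matrix that averages over the blocks of round $t$. If the matchings are drawn independently from a fixed distribution, the divisible process reduces the imbalance by a factor $D$ within
\begin{equation}\label{eq:spectral}
O\left(\frac{\log (Dn)}{1-\lambda}\right)
\end{equation}
rounds, where $\lambda$ is the second largest eigenvalue of $\E[M_t]$; see \cite{GM96}. The basic question is how small the imbalance of indivisible tasks can be made in this time by a simple local rule.

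\paragraph{Identical Tokens:}
This case is well understood. Rabani, Sinclair and Wanka \cite{RSW98} added up the absolute effects of all rounding errors, and obtained a bound depending on the degree, the spectral gap and $\log n$. Friedrich and Sauerwald \cite{FS09} showed that randomized rounding does much better. Sauerwald and Sun \cite{SS12} then proved a constant bound for regular graphs. More recently, Berenbrink et al.\ \cite{BEF26} showed that on any graph the largest and smallest loads differ by at most $3$ within the spectral time bound. The last two results follow individual tokens along random walks and use negative correlation between these walks.

\paragraph{Weighted Tasks:}
Much less is known when the tasks have different weights, bounded by $w$. Akbari, Berenbrink and Sauerwald \cite{ABS16} imitate the divisible flow on every edge and obtain a bound of $O(\Delta w)$, where $\Delta$ is the maximum degree. Their method also allows machines of different speeds. The concentration bounds for randomized rounding carry over to weights and give $O(w\sqrt{\log n})$; see \cite{SS12,DS13}. Threshold protocols reach maximum load $\mu+2w$, but the time bound for this involves the hitting time of the graph \cite{BFM18}, which is $\Omega(n)$ even on an expander.

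To our knowledge, it has remained open whether imbalance $O(w)$ can be reached on every network in time \eqref{eq:spectral}. The arguments for tokens do not apply directly. With weights, the error made on an edge depends on which tasks happen to be there, and hence on the whole history, and the tasks on a node are no longer interchangeable. Vector sizes add a second difficulty: evening out one coordinate can push a load further out in another, so the imbalance can increase.

\section{Our Results}

We answer this question affirmatively, and prove network-independent bounds for vector sizes as well. The results hold for arbitrary schedules, with time measured as follows. A nonempty interval of rounds $r+1,\dots,s$ is an \emph{epoch} if every entry of $M_s\cdots M_{r+1}$ is at most $2/n$. In words, a unit of divisible load placed on any node gets spread so that no node has more than twice its share. Each of our protocols needs only a constant number of epochs after the divisible process has become balanced.

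\subsection{Framework}

In all our protocols, a block first divides its tasks into bundles, one for each node, and then hands out the bundles in a uniformly random order. To analyze such a protocol one supplies two functions of the load of a node. The \emph{excess} measures how far the load lies outside the target range, and its total must never increase. The \emph{test function} is an exponential moment that compares one round of the protocol with one round of the divisible process. It has to be large on every node that shares a block with some excess, and a parameter $g$ measures how large.

\begin{thm}[informal]\label{thm:main}
Suppose that a protocol has an excess function and a test function with parameter $g$, and that the test function is initially small on average. If $K\le\sqrt n/\ln n$, then $K$ epochs multiply the total excess by a factor whose expectation is at most $n^{1-gK/4}$.
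\end{thm}

Apart from the initial condition, the hypotheses concern a single block in a single round. The bundles may depend on the history in any way, and the loads need not be integers, or even numbers.

\subsection{Applications}\label{sec:applications}

\paragraph{Weighted Tasks:}
Let the tasks have weights in $(0,w]$. In the \emph{greedy protocol}, each block starts with the bundles that its nodes currently hold. As long as the heaviest bundle exceeds the lightest by more than the largest task weight in the block, it moves an arbitrary task from the heaviest to the lightest. Then it hands out the bundles in a random order. This rule uses no memory and no global information.

\begin{thm}\label{thm:scalar}
Let $0<\epsilon\le1$ and $K=\lceil 576/\epsilon^2\rceil$, and let $n$ be large enough that $K\ln n\le\sqrt n$. Suppose that the divisible process has imbalance at most $\epsilon w/8$ after round $T_0$. Then with probability at least $1-n^{-2}$, the greedy protocol has imbalance at most $(1+\epsilon)w$ after $K$ further epochs, and at all later times.
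\end{thm}

If there is only one task, every assignment has imbalance $(1-1/n)w$. So the constant $1$ cannot be lowered, even by a centralized algorithm.

\paragraph{Machines with Speeds:}
Now let node $u$ have an integer speed $s_u\ge1$. Let $S=\sum_us_u$, and let $W$ be the total weight. In the divisible process a block shares its load in proportion to the speeds. The imbalance is the largest distance between $W/S$ and a load divided by the corresponding speed. An epoch is a nonempty interval in which a unit of divisible load, placed on any node, leaves at most $2s_u/S$ on each node $u$.

\begin{thm}\label{thm:speeds}
With these definitions, Theorem~\ref{thm:scalar} holds for a memoryless protocol on machines with speeds, with $S$ in place of $n$.
\end{thm}

\paragraph{Vector-Valued Tasks:}
A task that consumes $d$ different resources has a size in $\R^d$. For two nodes, balancing such tasks is the classical vector balancing problem. In the Euclidean norm, we show that a whole network can match the two-node bound up to a constant factor.

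\begin{thm}\label{thm:l2}
Consider the matching model with task sizes in $\R^d$ of $\ell_2$ norm at most $w$. There is a memoryless protocol, depending only on $\sqrt d\,w$, with the following property. If the divisible process has $\ell_2$ imbalance at most $\sqrt d\,w$ after round $T_0$, then with probability at least $1-1/n$ the protocol has $\ell_2$ imbalance at most $720\sqrt d\,w$ after two further epochs, and at all later times.
\end{thm}

This is tight up to the constant for all $n$ and $d$. Take $\lfloor n/2\rfloor$ tasks of length $w$ along each coordinate axis. Every coordinate of $\mu$ lies in $[w/3,w/2]$, while every coordinate of a load is a multiple of $w$. So the imbalance is at least $\sqrt d\,w/3$.

To bound each resource separately, we let the nodes simulate the divisible process alongside the real one and change their rule after round $T_0$.

\begin{thm}\label{thm:linf}
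Consider the matching model with task sizes in $\R^d$ of $\ell_\infty$ norm at most $w$. Suppose that the nodes know a round $T_0$ after which the divisible process has $\ell_\infty$ imbalance at most $\sqrt d\,w$. There is a protocol that, with probability at least $1-1/n$, has $\ell_\infty$ imbalance $O(\sqrt{d\log(2d)}\,w)$ after $33$ further epochs, and at all later times.
\end{thm}

For two nodes the optimal bound is $\Theta(\sqrt d\,w)$ \cite{Spe85}. We do not know whether the factor $\sqrt{\log(2d)}$ is needed on a network.

\paragraph{Running Time:}
For random schedules, the number of rounds is of the order \eqref{eq:spectral}.

\begin{cor}\label{cor:spectral}
Let the partitions be independent and identically distributed, and let $\lambda<1$ be the second largest eigenvalue of $\E[M_t]$. Suppose that the initial imbalance, in the relevant norm, is at most $Dw$ with $D\ge2$. Then with probability $1-O(1/n)$, the bound of Theorem~\ref{thm:scalar} is reached in $O((\log D+\epsilon^{-2}\log n)/(1-\lambda))$ rounds, and those of Theorems~\ref{thm:l2} and~\ref{thm:linf} in $O(\log(Dn)/(1-\lambda))$ rounds.
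\end{cor}

Our cost measure is the number of rounds. The random order may make two nodes exchange all their tasks, and we do not try to minimize the amount of load that is moved.

\subsection{Capacity of a Trajectory}

The schedule enters the proof of Theorem~\ref{thm:main} through one deterministic fact. A \emph{trajectory} through rounds $1,\dots,T$ is a sequence of nodes $\gamma=(v_0,\dots,v_T)$ such that $v_{t-1}$ and $v_t$ lie in the same block $B_t$ of round $t$. A \emph{walker} moves in every round to a uniformly random node of its current block, and it \emph{meets} $\gamma$ if it is in $B_t$ in some round $t$. Start one walker on every node. The \emph{capacity} $\capa(\gamma)$ is the expected number of walkers that meet $\gamma$.

\begin{thm}\label{thm:cap}
If rounds $1,\dots,T$ consist of $K$ epochs, then every trajectory $\gamma$ satisfies
\[\capa(\gamma)\ge\tfrac12\min\{\sqrt n,\ K\ln n\}.\]
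\end{thm}

The logarithm is the right order. On the hypercube, one pass through the dimensions is an epoch, and every trajectory through it has capacity $1+\log_2n$.

\paragraph{Why capacity matters.}
Excess that survives until round $T$ has traveled along some trajectory, and all the nodes it was grouped with on the way were unusually loaded. We would like to call this a large deviation. But the loads of those nodes can be strongly correlated, as the trajectory may spend most of its time in small, nearly isolated groups. We therefore weight each encounter by the probability that a walker leaving from it never meets the trajectory again. These weights add up to $\capa(\gamma)$. With this choice the errors made on the trajectory drop out exactly, and the errors made elsewhere have total variance $O(\capa(\gamma))$.

\paragraph{Relation to earlier techniques.}
Following surplus load along a random walk, and using the decay of the $\ell_2$ norm to bound the variance of the rounding errors, are ideas from \cite{FS09,SS12}. The analysis in \cite{BEF26} also tracks a high token and the loads that it meets. Our weights are a space-time version of the equilibrium measure from the potential theory of random walks \cite{Spi76}. The test function in Section~\ref{sec:linf} uses the computation behind the negative correlation of symmetric exclusion \cite{Lig85}, which also appears for tokens in \cite{SS12}.

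\subsection{Organisation of the Paper}

Section~\ref{sec:framework} gives the formal version of Theorem~\ref{thm:main}, and Section~\ref{sec:cap} proves Theorem~\ref{thm:cap}. We then turn to the applications: Theorem~\ref{thm:scalar} in Section~\ref{sec:scalar}, and Theorems~\ref{thm:l2} and~\ref{thm:linf} in Section~\ref{sec:vector}. Appendix~A derives Theorem~\ref{thm:main} from Theorem~\ref{thm:cap}. Appendices~B and~C contain the short proofs of Theorem~\ref{thm:speeds} and Corollary~\ref{cor:spectral}.

\section{Framework}\label{sec:framework}

Fix a schedule. Each $M_t$ is an orthogonal projection with nonnegative entries, and it preserves the sum of the coordinates. The \emph{state} $x_t(v)$ of node $v$ is its load after round $t$, minus $\mu$. We write $a_+=\max\{a,0\}$, and $\one_v$ for the unit vector of node $v$.

\paragraph{Shuffled Processes:}
We consider processes of the following form. In round $t$, every block $B$ forms a list of $|B|$ new states, which is determined by the history before round $t$. The list is assigned to the nodes of $B$ by a uniformly random bijection. These bijections are independent of each other and of the history. Any random bits used to form the lists are regarded as fixed in advance. The initial states $x_0$ may be random.

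\paragraph{Excess and Test Functions:}
Let $\phi(x)\ge0$ be a function of the state. Let $\psi(c,x)>0$ be a function of a number $c\in[0,1]$ and a state, with $\psi(0,x)=1$. For $c\in[0,1]^V$ put
\[\Phi_t=\sum_{v\in V}\phi(x_t(v)),\qquad \Psi(c,x_t)=\prod_{v\in V}\psi(c(v),x_t(v)).\]
Let $g>0$. We require the following for every round $t$, every block $B$ of that round, and every history.
\begin{enumerate}
\item[(P1)] \emph{The excess does not increase:} $\sum_{v\in B}\phi(x_t(v))\le\sum_{v\in B}\phi(x_{t-1}(v))$.
\item[(P2)] \emph{Comparison with averaging:} for every $c\in[0,1]^B$, with average $\bar c$,
\[\E\Big[\prod_{v\in B}\psi(c(v),x_t(v))\Big]\le\prod_{v\in B}\psi(\bar c,x_{t-1}(v)),\]
where the expectation is over the bijection of $B$.
\item[(P3)] \emph{Excess is visible on the whole block:} if $\phi(x_t(v))>0$ for some $v\in B$, then
\[\psi(1,x_t(u))\ge e^{g(1-c)}\,\psi(c,x_t(u))\qquad\text{for all }u\in B\text{ and }c\in[0,1].\]
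\end{enumerate}

\begin{mainagain}
Suppose that rounds $1,\dots,T$ consist of $K$ epochs, that a shuffled process satisfies {\rm(P1)--(P3)} in these rounds, and that
\begin{equation}\label{eq:start}
\E[\Psi(c,x_0)]\le e^{g\|c\|_1/2}\qquad\text{for all }c\in[0,1]^V.
\end{equation}
Then for every $\eta>0$,
\[\Pr[\Phi_T>\eta\,\Phi_0]\le\frac n\eta\exp\Big(-\frac g4\min\{\sqrt n,\ K\ln n\}\Big).\]
\end{mainagain}

In the applications we shift the origin of time, and obtain \eqref{eq:start} from the earlier rounds as follows.

\begin{obs}\label{obs:back}
Suppose that {\rm(P2)} holds in rounds $r+1,\dots,s$. Let $c\in[0,1]^V$ and $c'=M_{r+1}\cdots M_sc$. Given the history up to round $r$, we have $\E[\Psi(c,x_s)]\le\Psi(c',x_r)$. If these rounds form an epoch, then every entry of $c'$ is at most $2\|c\|_1/n$.
\end{obs}

\begin{proof}
The blocks are shuffled independently, so by (P2) the conditional expectation of $\Psi(c,x_t)$ given the history before round $t$ is at most $\Psi(M_tc,x_{t-1})$. Apply this for $t=s,\dots,r+1$. For the last claim, note that $M_{r+1}\cdots M_s$ is the transpose of $M_s\cdots M_{r+1}$.
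\end{proof}

\section{Capacity of a Trajectory}\label{sec:cap}

Fix a trajectory $\gamma=(v_0,\dots,v_T)$ with blocks $B_1,\dots,B_T$. We define vectors in $[0,1]^V$ backwards in time. Put $b_T=0$, and for $t=T,\dots,1$ put
\begin{equation}\label{eq:profile}
c_t(v)=\begin{cases}1&\text{if }v\in B_t,\\ b_t(v)&\text{otherwise,}\end{cases}
\qquad\quad b_{t-1}=M_tc_t,\qquad\quad \alpha_t=\sum_{v\in B_t}(1-b_t(v)).
\end{equation}
By backward induction, $b_t(v)$ is the probability that a walker located at $v$ after round $t$ meets $\gamma$ in a later round. As $\|b_{t-1}\|_1=\|c_t\|_1=\|b_t\|_1+\alpha_t$, we have
\begin{equation}\label{eq:cap}
\capa(\gamma)=\|b_0\|_1=\sum_{t=1}^T\alpha_t,\qquad\text{and}\qquad\|c_t\|_1\le\capa(\gamma)\ \text{ for all }t.
\end{equation}
Also, for $t<T$ the node $v_t$ belongs to $B_{t+1}$, and so $b_t(v_t)=1$.

The next lemma says that when $\alpha_t$ is small, the recursion \eqref{eq:profile} is close to plain averaging.

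\begin{lemma}\label{lem:step}
For $1\le t<T$ we have $M_tb_t\ge e^{-\alpha_t}b_{t-1}$ in every coordinate.
\end{lemma}

\begin{proof}
The vectors $b_t$ and $c_t$ agree outside $B_t$, and hence so do $M_tb_t$ and $b_{t-1}$. On $B_t$, the vector $b_{t-1}$ equals $1$ and $M_tb_t$ equals $1-\alpha_t/|B_t|$. Since $v_t\in B_t$ and $b_t(v_t)=1$, we have $|B_t|\ge1+\alpha_t$. Therefore
\[1-\frac{\alpha_t}{|B_t|}\ge\frac1{1+\alpha_t}\ge e^{-\alpha_t}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
Write $A=\capa(\gamma)$, and let rounds $r+1,\dots,s$ be one of the epochs. Start from $M_sc_s=b_{s-1}$ and apply Lemma~\ref{lem:step} for $t=s-1,\dots,r+1$. As the matrices are nonnegative, this gives
\[M_{r+1}\cdots M_s\,c_s\ \ge\ \exp\Big(-\sum_{r<t<s}\alpha_t\Big)\,b_r.\]
Evaluate both sides at $v_r$. The left side is at most $2\|c_s\|_1/n\le2A/n$, and $b_r(v_r)=1$. So the $\alpha_t$ of this epoch add up to at least $\ln(n/(2A))$. Summing over the epochs and using \eqref{eq:cap},
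\[A\ge K\ln\frac n{2A}.\]
If $A<\sqrt n/2$, the right side is at least $\frac K2\ln n$, which proves the theorem.
\end{proof}

\section{Weighted Tasks}\label{sec:scalar}

In this section we prove Theorem~\ref{thm:scalar}. Scale the weights so that $w=1$.

A move of the greedy protocol replaces two bundle weights by two numbers that lie strictly between them and have the same sum. In particular, it decreases the sum of the squared bundle weights, so the moves terminate. The new list of a block has three properties:
\begin{enumerate}
\item[(a)] it has the same sum as the old states;
\item[(b)] its entries lie in an interval of length $1$;
\item[(c)] the sum of any convex function over the new list is at most its sum over the old states.
\end{enumerate}
We use nothing else about the protocol. We also need a standard bound for random permutations, and include its proof.

\begin{lemma}\label{lem:perm}
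Let $\xi_1,\dots,\xi_k$ be a uniformly random ordering of $k$ numbers that sum to zero and lie in an interval of length $1$. Then $\E[\exp(\sum_ia_i\xi_i)]\le\exp(\|a\|_2^2/2)$ for every $a\in\R^k$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $|a_1|\ge\dots\ge|a_k|$. For $i<k$ let $\bar a_i$ be the average of $a_{i+1},\dots,a_k$. The conditional expectation of $\sum_ja_j\xi_j$ given $\xi_1,\dots,\xi_i$ is $\sum_{j\le i}(a_j-\bar a_i)\xi_j$. This martingale starts at $0$, and its last increment is $0$. Given the past, its $i$-th increment lies in an interval of length $|a_i-\bar a_i|\le2|a_i|$. Hoeffding's lemma states that a centered random variable $X$ in an interval of length $\ell$ has $\E[e^X]\le e^{\ell^2/8}$. Applying it to each increment gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
Properties (a)--(c) are preserved when all states change sign, so it is enough to bound the largest state and double the failure probability. Put $\tau=\epsilon/4$, and choose
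\[\phi(x)=(x-1-\epsilon/2)_+,\qquad\psi(c,x)=\exp(\tau cx-\tau^2c^2/2),\qquad g=\epsilon^2/16.\]

Condition (P1) follows from (c). For (P2), write the new states of $B$ as $\bar x+\xi(v)$, where $\bar x$ is the average of the old states. By (a),
\[\sum_{v\in B}c(v)x_t(v)=\bar c\sum_{v\in B}x_{t-1}(v)+\sum_{v\in B}(c(v)-\bar c)\xi(v).\]
Now (P2) follows from (b) and Lemma~\ref{lem:perm}, since $\sum_{v\in B}(c(v)-\bar c)^2=\sum_{v\in B}c(v)^2-|B|\bar c^2$. For (P3), suppose that some new state of $B$ exceeds $1+\epsilon/2$. By (b), every new state $x$ of $B$ exceeds $\epsilon/2$, and so
\[\ln\frac{\psi(1,x)}{\psi(c,x)}=(1-c)\Big(\tau x-\tau^2\,\frac{1+c}2\Big)\ge(1-c)\Big(\frac{\tau\epsilon}2-\tau^2\Big)=g(1-c).\]

Next we check \eqref{eq:start} at time $T_0$. The states of the divisible process at that time are $z=M_{T_0}\cdots M_1x_0$, and $\|z\|_\infty\le\epsilon/8$. By Observation~\ref{obs:back},
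\begin{equation}\label{eq:warm}
\E[\Psi(c,x_{T_0})]\le\exp\big(\tau\langle M_1\cdots M_{T_0}c,\,x_0\rangle\big)=e^{\tau\langle c,z\rangle}\le e^{g\|c\|_1/2}.
\end{equation}
Let $T$ be the last round of the $K$ epochs. Since $gK/4\ge9$ and $K\ln n\le\sqrt n$, Theorem~\ref{thm:main} with $\eta=n^{-5}$ gives
\[\Pr[\Phi_T>n^{-5}\Phi_{T_0}]\le n^{-3}.\]

It remains to bound $\Phi_{T_0}$. The assumption $K\ln n\le\sqrt n$ implies $n>10^5$ and $8/\epsilon\le n^{1/4}$. Taking $c=\one_v$ in \eqref{eq:warm} shows that $\E[e^{\tau x_{T_0}(v)}]\le e^{\tau^2/2+g/2}\le2$. As $\phi(x)\le e^{\tau x}/\tau$, we get $\E[\Phi_{T_0}]\le8n/\epsilon\le n^{5/4}$, and so $\Pr[\Phi_{T_0}>n^4]\le n^{-11/4}$.

Outside these two bad events, $\Phi_T\le1/n\le\epsilon/2$. Then every state is at most $1+\epsilon$, and by (P1) this remains true later. The total failure probability for the two signs is at most $2(n^{-3}+n^{-11/4})\le n^{-2}$.
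\end{proof}

\section{Vector-Valued Tasks}\label{sec:vector}

We now work in the matching model, with states in $\R^d$. Unmatched nodes do nothing. We write the old states of a matched pair as $m\pm\delta$ and its new list as $m\pm\xi$. The pair either \emph{keeps} its two bundles, so that $\xi=\delta$, or \emph{resplits} its tasks. In both cases a fair coin decides which node gets which bundle.

We first record how the errors of rounds $1,\dots,T_0$ accumulate. The telescoping step is as in \cite{SS12}. Number the matched pairs of these rounds $k=1,\dots,N$ in order of time. Regard $x_t$ as an $n\times d$ matrix, and let $z=M_{T_0}\cdots M_1x_0$ be the states of the divisible process.

\begin{lemma}\label{lem:errors}
There are vectors $h_k\in\R^V$, depending only on the schedule, such that
\[x_{T_0}=z+\sum_{k=1}^N\sigma_kh_k\xi_k^{\mathsf T}\qquad\text{and}\qquad\sum_{k=1}^Nh_kh_k^{\mathsf T}\preceq2I.\]
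Here the $\sigma_k$ are independent uniform signs, and $\xi_k$ is the vector $\xi$ of the $k$-th pair, which is determined by $\sigma_1,\dots,\sigma_{k-1}$.
\end{lemma}

\begin{proof}
Let $Q_t=M_{T_0}\cdots M_{t+1}$, with $Q_{T_0}=I$. If the $k$-th pair is $\{u,v\}$ and belongs to round $t$, it contributes $\sigma_k(\one_u-\one_v)\xi_k^{\mathsf T}$ to $x_t-M_tx_{t-1}$. So the first identity holds with $h_k=Q_t(\one_u-\one_v)$. The sum of $h_kh_k^{\mathsf T}$ over the pairs of round $t$ is
\[2Q_t(I-M_t)Q_t^{\mathsf T}=2\big(Q_tQ_t^{\mathsf T}-Q_{t-1}Q_{t-1}^{\mathsf T}\big).\]
Summing over $t$ gives $2(I-Q_0Q_0^{\mathsf T})\preceq2I$.
\end{proof}

\subsection{The \texorpdfstring{$\ell_2$}{l2} Norm}

Any vectors $p_1,\dots,p_q\in\R^d$ of length at most $w$ have a signed sum of length at most $\sqrt d\,w$. To recall the well-known argument, a vertex of $\{a\in[-1,1]^q:\sum_ia_ip_i=0\}$ has at most $d$ coordinates other than $\pm1$. Rounding these independently and without bias gives expected squared length at most $dw^2$.

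We measure lengths in units of $\sqrt d\,w/2$, so that a pair can always resplit with $\|\xi\|_2\le1$. Put $\rho=53$ and $H=26\rho$.

\paragraph{Protocol:}
If $\|\delta\|_2>\rho$, resplit with $\|\xi\|_2\le1$. Otherwise keep the bundles.

\medskip
In both cases $\|\xi\|_2\le\min\{\rho,\|\delta\|_2\}$. We first show that most nodes are balanced after round $T_0$.

\begin{lemma}\label{lem:l2start}
With probability at least $1-1/(2n)$, we have $\sum_v\|x_{T_0}(v)\|_2^2\le10n\rho^2$.
\end{lemma}

\begin{proof}
Let $X_k=z+\sum_{j\le k}\sigma_jh_j\xi_j^{\mathsf T}$. By assumption every row of $z$ has length at most $2\le\rho$, so $\|z\|_F^2\le n\rho^2$. By Lemma~\ref{lem:errors}, $\sum_k\|h_k\|_2^2\le2n$. Expanding the squares one step at a time,
\[\|x_{T_0}\|_F^2\le3n\rho^2+2U,\qquad\text{where}\quad U=\sum_k\sigma_k\,h_k^{\mathsf T}X_{k-1}\xi_k.\]
Martingale increments are orthogonal, so
\[\E\|X_{k-1}^{\mathsf T}h_k\|_2^2\le\|z^{\mathsf T}h_k\|_2^2+\rho^2\sum_{j<k}\langle h_j,h_k\rangle^2\le\|z^{\mathsf T}h_k\|_2^2+2\rho^2\|h_k\|_2^2.\]
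For the same reason,
\[\E[U^2]\le\rho^2\sum_k\E\|X_{k-1}^{\mathsf T}h_k\|_2^2\le\rho^2\big(2\|z\|_F^2+4n\rho^2\big)\le6n\rho^4.\]
Chebyshev's inequality now gives $\Pr[U>3.5\,n\rho^2]\le1/(2n)$.
\end{proof}

A resplit can increase the larger of the two norms. However, the protocol resplits only when the two states are far apart, and then the curvature of the ball compensates for the error.

\begin{lemma}\label{lem:l2cond}
Let $\tau=1/(16\rho^2)$ and $f(c)=c-c^2/4$. The protocol satisfies {\rm(P1)--(P3)} with
\[\phi(x)=(\|x\|_2^2-H^2)_+,\qquad\psi(c,x)=\exp\big(\tau f(c)\|x\|_2^2\big),\qquad g=18.\]
\end{lemma}

\begin{proof}
(P1). Only a resplit needs to be checked. By convexity, the old excess of the pair is at least $2(\|m\|_2^2+\|\delta\|_2^2-H^2)_+$. If $\|m\|_2\ge H+1$, both new states have length at least $H$. The new excess is then $2(\|m\|_2^2+\|\xi\|_2^2-H^2)$, which is smaller. If $\|m\|_2<H+1$, then
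\[\|m\pm\xi\|_2^2\le\|m\|_2^2+2H+3\le\|m\|_2^2+\|\delta\|_2^2,\]
because $2H+3=2759\le\rho^2$. So the excess does not increase in this case either.

(P2). This is an equality for an unmatched node. For a pair, let $c_1,c_2$ be the two coefficients and $f_i=f(c_i)$. The old squared lengths add up to $Y=2\|m\|_2^2+2\|\delta\|_2^2\ge2\|m\|_2^2+2\|\xi\|_2^2$. The left side of (P2) equals
\[\exp\Big(\tau(f_1+f_2)\big(\|m\|_2^2+\|\xi\|_2^2\big)\Big)\cosh\big(2\tau(f_1-f_2)\langle m,\xi\rangle\big).\]
We have $\cosh a\le e^{a^2/2}$, $|f_1-f_2|\le|c_1-c_2|$ and $\langle m,\xi\rangle^2\le\rho^2Y/2$. So this is at most
\[\exp\bigg(\tau Y\Big(\frac{f_1+f_2}2+\frac{(c_1-c_2)^2}{16}\Big)\bigg)=\exp\big(\tau Yf(\bar c)\big),\]
which is the right side of (P2).

(P3). Two new states in a block differ by at most $2\rho$. So if one has length more than $H$, all have length at least $24\rho$. Since $f(1)-f(c)\ge(1-c)/2$, each such state $x$ satisfies $\ln(\psi(1,x)/\psi(c,x))\ge\tau(24\rho)^2(1-c)/2=18(1-c)$.
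\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:l2}]
Condition on a history up to round $T_0$ for which the bound of Lemma~\ref{lem:l2start} holds. Let the two epochs end in rounds $T_1$ and $T_2$. By Observation~\ref{obs:back} and $f(c)\le c$,
\[\E[\Psi(c,x_{T_1})]\le\exp\Big(\tau\cdot\frac{2\|c\|_1}n\cdot10n\rho^2\Big)=e^{5\|c\|_1/4}.\]
So \eqref{eq:start} holds at time $T_1$. Apply Theorem~\ref{thm:main} to the second epoch, with $K=1$ and $\eta=1/n$. Since $\ln n\le\sqrt n$, the failure probability is at most $n^{2-18/4}\le1/(2n)$. Otherwise
\[\Phi_{T_2}\le\Phi_{T_1}/n\le\Phi_{T_0}/n\le10\rho^2.\]
From then on, every state has squared length at most $H^2+10\rho^2<(27\rho)^2$. In the original units, $27\rho$ is less than $720\sqrt d\,w$.
\end{proof}

\subsection{The \texorpdfstring{$\ell_\infty$}{l-infinity} Norm}\label{sec:linf}

We use Spencer's theorem \cite{Spe85} in the following form. There is a constant $C_0\ge1$ such that every finite family of vectors in $[-w,w]^d$ has a signed sum of $\ell_\infty$ norm at most $C_0\sqrt d\,w$. Such signs can be found in randomized polynomial time \cite{LM15}. We measure lengths in units of $C_0\sqrt d\,w$, so that a pair can always resplit with $\|\xi\|_\infty\le1$. Put
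\[R=100+4\sqrt{\ln(2ed^2)},\qquad y(x)=\frac{\big((\|x\|_\infty-R)_+\big)^2}{144}.\]

\paragraph{Protocol:}
Every node keeps track of its load in the divisible process. In rounds $1,\dots,T_0$, every matched pair resplits. In later rounds, each node of a pair computes the $\ell_\infty$ distance between its actual load and its divisible load. Call the two distances $\hat r\ge\hat r'$. The pair resplits if $\hat r\ge2R$ and $\hat r'\le\hat r/3$, and keeps its bundles otherwise.

\medskip
After round $T_0$ the divisible loads stay within distance $1$ of $\mu$. So $\hat r$ and $\hat r'$ differ by at most $1$ from the norms of the two states. Again we start by showing that most nodes are balanced after round $T_0$.

\begin{lemma}\label{lem:linfstart}
With probability at least $1-n^{-2}$, we have $\sum_v\big(e^{y(x_{T_0}(v))}-1\big)\le n/8$.
\end{lemma}

\begin{proof}
For $1\le j\le n$ let $a_j=4\sqrt{\ln(2edn/j)}$. Fix a column of $x_{T_0}-z$ and a vector $\theta\in\{-1,0,1\}^V$ with $j$ nonzero entries. By Lemma~\ref{lem:errors}, their inner product is the sum of martingale increments bounded by $|\langle\theta,h_k\rangle|$, and $\sum_k\langle\theta,h_k\rangle^2\le2j$. By Azuma's inequality, it exceeds $ja_j$ with probability at most $\exp(-ja_j^2/4)=(2edn/j)^{-4j}$.

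There are at most $d(2en/j)^j$ choices of the column and of $\theta$. So the probability that this happens for some $j$ and some choice is at most
\[\sum_{j=1}^n(2en/j)^{-3j}\le n(2en)^{-3}\le n^{-2}.\]
Suppose that it does not happen. Then in every column of $x_{T_0}-z$, the $j$-th largest absolute value is at most $a_j$.

Among the $k$ states of largest norm, at least $\lceil k/d\rceil$ attain their norm in the same coordinate. As the entries of $z$ are at most $1$ in absolute value, the $k$-th largest norm is at most
\[1+a_{\lceil k/d\rceil}\le1+4\sqrt{\ln(2ed^2n/k)}\le R+4\sqrt{\ln(n/k)}.\]
Hence the $k$-th largest value of $y$ is at most $\frac19\ln(n/k)$. Finally, $\sum_{k=1}^n(n/k)^{1/9}\le n\int_0^1t^{-1/9}\,dt=9n/8$.
\end{proof}

\begin{lemma}\label{lem:major}
Let $F$ be convex and nondecreasing. After round $T_0$, the sum of $F(y(x))$ over the states of a block never increases.
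\end{lemma}

\begin{proof}
Only a resplit needs to be checked. By weak majorization for two numbers, it is enough to show that neither the maximum nor the sum of the two values of $y$ increases.

Let $r$ and $r'$ be the old norms, corresponding to $\hat r$ and $\hat r'$. Then $r\ge2R-1$ and $r'\le(r+1)/3+1\le r/2$. So the numbers $s=r-R$ and $s'=(r'-R)_+$ satisfy $s\ge99$ and $s'\le s/2$. Both new states have norm at most $(r+r')/2+1\le R+q$, where $q=(s+s')/2+1$. We have $q\le s$, which handles the maximum. For the sum,
\[s^2+s'^2-2q^2=\frac{(s-s')^2}2-2(s+s')-2\ge\frac{s^2}8-3s-2\ge0.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:linfcond}
After round $T_0$, the protocol satisfies {\rm(P1)--(P3)} with
\[\phi(x)=\Big(y(x)-\frac{(9R)^2}{144}\Big)_+,\qquad\psi(c,x)=1+c\,(e^{y(x)}-1),\qquad g=\frac12.\]
\end{lemma}

\begin{proof}
(P1) is a case of Lemma~\ref{lem:major}.

(P2). This is an equality for an unmatched node. For a pair, let $G_1,G_2\ge0$ be the values of $e^y-1$ on the new list, and let $c_1,c_2$ be the coefficients. The left side of (P2) is
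\[1+\bar c\,(G_1+G_2)+c_1c_2G_1G_2\le(1+\bar cG_1)(1+\bar cG_2).\]
The function $F(y)=\ln(1-\bar c+\bar ce^y)$ is convex and nondecreasing. So by Lemma~\ref{lem:major}, the last product is at most the right side of (P2).

(P3). Suppose that a new state has positive excess, that is, norm greater than $10R$. If its pair was resplit, the other new state has norm at least $10R-2$. If the bundles were kept, then $\hat r\ge10R-1\ge2R$, and so $\hat r'>\hat r/3$. Both norms are then at least $(10R-1)/3-1\ge3R$. Thus in all cases, including that of an unmatched node, every new state $x$ of the block has $y(x)\ge1$. Therefore
\[\frac{\psi(c,x)}{\psi(1,x)}=1-(1-c)\big(1-e^{-y(x)}\big)\le e^{-(1-c)/2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linf}]
Condition on a history up to round $T_0$ for which the bound of Lemma~\ref{lem:linfstart} holds. By Lemma~\ref{lem:major}, the values of $y$ add up to at most $n/8$ at all later times. If $\sqrt n<32\ln n$, then $n$ is bounded by an absolute constant, and all norms are already $R+O(1)$. So assume that $\sqrt n\ge32\ln n$.

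Let the first epoch end in round $T_1$ and the last in round $T$. By Observation~\ref{obs:back},
\[\E[\Psi(c,x_{T_1})]\le\exp\Big(\frac{2\|c\|_1}n\cdot\frac n8\Big)=e^{g\|c\|_1/2}.\]
Apply Theorem~\ref{thm:main} to the remaining $K=32$ epochs, with $\eta=1/n$. Except with probability $n^{-2}$, we get $\Phi_T\le\Phi_{T_1}/n\le1$. From then on, every state has norm at most $R+\sqrt{81R^2+144}\le11R$. This is $O(\sqrt{d\log(2d)}\,w)$ in the original units. The total failure probability is at most $2n^{-2}\le1/n$.
\end{proof}

\section*{Appendix A: Proof of the Framework}

We split the final excess among the trajectories along which it may have traveled, and bound the share of each trajectory in terms of its capacity.

For a node $v$ in block $B$ of round $t$, put
\[\theta_t(v)=\frac{\phi(x_t(v))}{\sum_{u\in B}\phi(x_{t-1}(u))}.\]
If the denominator is zero then so is the numerator, by (P1), and we put $\theta_t(v)=0$. For a trajectory $\gamma=(v_0,\dots,v_T)$ with blocks $B_1,\dots,B_T$, let
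\[\Theta(\gamma)=\prod_{t=1}^T\theta_t(v_t),\qquad p(\gamma)=\prod_{t=1}^T\frac1{|B_t|}.\]
The number $p(\gamma)$ is the probability that a walker started at $v_0$ follows $\gamma$, so $\sum_\gamma p(\gamma)=n$. Iterating the identity $\phi(x_t(v))=\theta_t(v)\sum_{u\in B}\phi(x_{t-1}(u))$ gives
\begin{equation}\label{eq:paths}
\Phi_T=\sum_\gamma\phi(x_0(v_0))\,\Theta(\gamma)\le\Phi_0\sum_\gamma\Theta(\gamma).
\end{equation}

\begin{lemma}\label{lem:path}
Every trajectory satisfies $\E[\Theta(\gamma)]\le p(\gamma)\,e^{-g\,\capa(\gamma)/2}$.
\end{lemma}

\begin{proof}
Let $A=\capa(\gamma)$, and let $b_t$, $c_t$ and $\alpha_t$ be as in \eqref{eq:profile}. These depend only on $\gamma$ and the schedule. Put
\[L_t=\frac{\Psi(c_t,x_t)}{\Psi(b_{t-1},x_{t-1})},\qquad Z=\Psi(b_0,x_0)\prod_{t=1}^TL_t.\]

Condition on the history before round $t$. Then $L_t$ is a product of independent factors, one for each block. As $b_{t-1}=M_tc_t$, each factor has expectation at most $1$ by (P2). The vector $c_t$ is constant on $B_t$, so the factor of $B_t$ does not depend on the bijection of $B_t$, and is therefore a constant that is at most $1$. On the other hand, $\theta_t(v_t)$ depends only on that bijection, and by (P1) its expectation is at most $1/|B_t|$. It follows that the conditional expectation of $\theta_t(v_t)L_t$ is at most $1/|B_t|$. Applying this for $t=T,\dots,1$, and then using \eqref{eq:start} and \eqref{eq:cap},
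\begin{equation}\label{eq:upper}
\E[\Theta(\gamma)Z]\le p(\gamma)\,\E[\Psi(b_0,x_0)]\le p(\gamma)\,e^{gA/2}.
\end{equation}

Since $b_T=0$, we have $\Psi(b_T,x_T)=1$. Regrouping the factors of $Z$ therefore gives
\[Z=\prod_{t=1}^T\frac{\Psi(c_t,x_t)}{\Psi(b_t,x_t)}=\prod_{t=1}^T\prod_{u\in B_t}\frac{\psi(1,x_t(u))}{\psi(b_t(u),x_t(u))}.\]
If $\Theta(\gamma)>0$, then $\phi(x_t(v_t))>0$ for every $t\ge1$. So (P3) applies to every factor, and $Z\ge\exp(g\sum_t\alpha_t)=e^{gA}$. Thus $\Theta(\gamma)\le e^{-gA}\,\Theta(\gamma)Z$ always holds, and the lemma follows from \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:path} and Theorem~\ref{thm:cap},
\[\E\Big[\sum_\gamma\Theta(\gamma)\Big]\le n\exp\Big(-\frac g4\min\{\sqrt n,\ K\ln n\}\Big).\]
By \eqref{eq:paths}, the event $\Phi_T>\eta\Phi_0$ implies $\sum_\gamma\Theta(\gamma)>\eta$. Markov's inequality completes the proof.
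\end{proof}

\section*{Appendix B: Machines with Speeds}

\begin{proof}[Proof of Theorem~\ref{thm:speeds}]
Replace node $u$ by $s_u$ slots, and place its initial tasks in these slots arbitrarily. In each round, replace every block by the set of all slots of its nodes. This gives a schedule on $S$ slots, on which we run the greedy protocol. Apart from the placement of the tasks in the slots, nothing is remembered between rounds.

After any round of the divisible process on slots, the slots in a block have equal loads. So the totals on the nodes follow the divisible process with speeds, and each slot of $u$ holds a $1/s_u$ fraction of the load of $u$. Hence the two divisible processes have the same imbalance after every round, and an epoch for the nodes is an epoch for the slots. If $T_0=0$, we first insert a round in which the slots of each node form a block; this needs no communication.

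By Theorem~\ref{thm:scalar}, with probability at least $1-S^{-2}$ every slot ends within $(1+\epsilon)w$ of $W/S$. The load of $u$ divided by $s_u$ is the average over its slots, so it satisfies the same bound.
\end{proof}

\section*{Appendix C: Random Schedules}

\begin{proof}[Proof of Corollary~\ref{cor:spectral}]
Let $J$ be the matrix with all entries $1/n$, and let $Q$ be the product of the matrices of $\ell$ consecutive rounds. If $a\in\R^V$ has sum zero, then so does $M_ta$, and
\[\E\|M_ta\|_2^2=a^{\mathsf T}\,\E[M_t]\,a\le\lambda\|a\|_2^2.\]
Applying this to the columns of $I-J$ gives $\E\|Q-J\|_F^2\le n\lambda^\ell$. So for every $\kappa>0$,
\[\Pr\big[\|Q-J\|_F>\kappa\big]\le n\,e^{-(1-\lambda)\ell}/\kappa^2.\]
With $\kappa=1/n$, this shows that $\lceil6\ln n/(1-\lambda)\rceil$ rounds form an epoch, except with probability $n^{-3}$.

In any norm, applying $Q$ multiplies the imbalance of the divisible process by at most
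\[\max_u\sum_v|Q_{uv}-1/n|\le\sqrt n\,\|Q-J\|_F.\]
Take $\kappa=\epsilon/(8D\sqrt n)$, with $\epsilon=1$ for Theorems~\ref{thm:l2} and~\ref{thm:linf}. Then the hypothesis on the divisible process holds for some $T_0=O(\log(Dn/\epsilon)/(1-\lambda))$, again except with probability $n^{-3}$.

Each theorem uses $O(\sqrt n)$ epochs. By a union bound, the schedule satisfies its hypotheses with probability $1-O(n^{-2})$. Since the schedule is independent of the choices of the nodes, we can condition on it and apply the theorem.
\end{proof}

\end{document}
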